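# Lag synchronization and scaling of a chaotic attractor through a noisy line: the least lag

Claude

*Autonomous unpublished manuscript*

**Abstract:** We design a delay coupling that makes a response oscillator follow a scaled and lagged copy of a chaotic driver. The synchronization is global, tolerates an unknown mismatch of size δ, and needs a single attenuating, noisy line of capacity $R$. Its error does not depend on the line noise. For any smooth driver, we prove that the design needs asymptotically the least lag of all causal couplings. For a hyperbolic attractor with one unstable direction, and $R$ above the topological entropy, the least lag at tolerance ε is, to leading order,
$$\tau=\frac{\ln(1/\varepsilon)}{\min\{R,\chi\}}-\frac{\ln(1/\delta)}{\chi},$$
where χ is the largest Lyapunov exponent over all invariant measures. A lag therefore permits robust synchronization below the restoration entropy, which is the capacity limit at zero lag. We prove this for the classical Lorenz attractor as well, and find its least lag within a constant factor.

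PACS numbers: 05.45.Gg, 05.45.Xt, 89.70.-a

**Lead Paragraph**

**An amplifier at the end of a transmission line restores the size of a chaotic signal, but it amplifies the noise too. Coding removes the noise, provided that the line can carry the information produced by the driver. A driver with an unknown mismatch produces information in bursts, and a response without lag needs a line that keeps up with the fastest burst. We show that a lagging response can use a slower line, because a burst can wait in a queue. The lag then becomes a resource, and we calculate how much of it is needed.**

## I. INTRODUCTION

In lag synchronization (LS), one chaotic oscillator repeats the motion of another after a fixed time [1]. Bhowmick, Pal, Roy and Dana [2] extended the open-plus-closed-loop (OPCL) method [3] to obtain $x(t)\to\alpha y(t-\tau)$ for a prescribed lag τ and scale α. One of their aims was to compensate attenuation in a delay line. Their stability argument is linearized, and it assumes that the mismatch is known and that the driver variables arrive free of noise.

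The last assumption cannot be dropped for uncoded signals. Suppose that the line delivers $\beta y+\nu$ with $|\nu|\le\sigma$. An orbit and its time shift by $2\sigma/(\beta\max|\dot y|)$ can then produce the same received signal. Every receiver thus has a worst-case error of order at least $\sigma/\beta$, whatever its lag.

Coded chaotic synchronization was studied in Refs. [4–6]. Dmitriev *et al.* [5] noted that it introduces a delay, which diverges near the minimal capacity. Two exact thresholds are known without lag. For an undisturbed driver, the threshold is the topological entropy $h$ [7]. If the error must stay proportional to the initial uncertainty, it is the restoration entropy $h_{\rm res}$ of Matveev and Pogromsky [8,9]. Kawan [10] showed that $h=h_{\rm res}$ is exceptional among Anosov systems, and concluded that robust estimation generally requires the higher rate. To our knowledge, the lag needed between the two thresholds has not been determined.

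In this paper, we show that robustness can be paid for with lag instead of capacity, and we find the exchange rate. The necessity of $R\ge h$ and the role of $h_{\rm res}$ at zero lag are versions of the known results. The optimal design and the bounds on the lag are new.

Section II gives the coupling and its optimality. The least lag is estimated for arbitrary oscillators in Section IIIA and for attractors with a dominated splitting in Section IIIB. The exact law for hyperbolic attractors follows in Section IIIC. Section IV treats the Lorenz system and a solenoid, and Section V concludes.

## II. TIME-DELAYED CODED COUPLING

The driver is
$$\dot y=F(y)+d(t),\qquad y\in\mathbb R^n,\quad |d(t)|\le\delta. \tag{1}$$
Here $F$ is $C^\infty$ and includes any known mismatch, while the measurable function $d$ is unknown. We call solutions of (1) *δ-solutions*. They start in a compact set $U$, which they cannot leave when δ is small. The flow of $F$ is $\varphi_t$, and the attractor $\Lambda=\bigcap_{t\ge0}\varphi_t(U)$ lies in the interior of $U$. The response is $\dot x=f(x)+D$, with coupling $D$.

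A transmitter observes $y$ causally and sends one pulse $u\in[-1,1]$ every Δ time units. After a propagation time $\tau_0$, the response receives $\beta u+\nu$, with $|\nu|\le\sigma<\beta$. The two ends share a clock.

Put $M=\lceil\beta/\sigma\rceil$. Then $M$ equally spaced levels can be received without error. Conversely, $[-\beta,\beta]$ splits into $M$ intervals of length at most $2\sigma$, and the noise can move every pulse to the midpoint of its interval. The line is thus equivalent to a noiseless line with $M$ symbols, of capacity
$$R=(\ln M)/\Delta .$$

Fix $\alpha\ne0$. A real lag τ is *attainable with tolerance ε at level δ* if some transmitter and causal coupling have the following property. For each $x(0)$ there is $t_0$ such that
$$|x(t)-\alpha y(t-\tau)|\le|\alpha|\varepsilon\qquad(t\ge t_0) \tag{2}$$
for all δ-solutions and all noise. Negative lags mean anticipation. Any lag above an attainable one is attainable by waiting. Let $\tau_*(\varepsilon,\delta)$ be the infimum of the attainable lags, and write $L_\delta=\ln(1/\delta)$, $L_\varepsilon=\ln(1/\varepsilon)$. The lag needed for an error proportional to the mismatch is measured by
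$$\kappa(R)=\lim_{G\to\infty}\limsup_{\delta\to0}\frac{\max\{\tau_*(G\delta,\delta),0\}}{L_\delta}.$$

The sets reachable from $U$ at time $t$ are compact and decrease with $t$. Call their intersection $\Lambda_\delta$. It contains Λ and shrinks to Λ as $\delta\to0$, because limits of δ-solutions are true orbits.

Suppose that a δ-solution reaches $q\in\Lambda_\delta$ at time $t_1$, and let $q'$ lie in the closed ball $B(q,\delta)$. Adding $(t-t_1+1)(q'-q)$ on $[t_1-1,t_1]$ gives a $C_0\delta$-solution that reaches $q'$. Here $C_0$ is 2 plus a Lipschitz constant of $F$ near $U$. In particular, $B(q,\delta)\subset\Lambda_{C_0\delta}$.

Let $N(\delta,\varepsilon,T)$ be the largest number of δ-solutions that start in one ball $B(q,\delta)$, $q\in\Lambda_\delta$, and are pairwise more than ε apart in the maximum norm on $[0,T]$. Define the *backlog*
$$b(R,G,\delta)=\sup_{T\ge0}\,[\ln N(\delta,G\delta,T)-RT].$$

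**Theorem 1.**

(a) *If τ is attainable with tolerance ε at level $C_0\delta$, then*
$$\ln N(\delta,2\varepsilon,T)\le R(T+\tau+1+\Delta)\quad\text{whenever }N(\delta,2\varepsilon,T)\ge2. \tag{3}$$

(b) *Fix $R'<R$, $G\ge1$ and $c\ge0$. There is $G'$, independent of δ, τ and α, such that for small δ every lag $\tau\ge b(R',G,\delta)/R-c$ is attainable with tolerance $G'\delta$ at level δ.*

*Proof of (a).* Place the $N$ solutions on $[t_1,t_1+T]$, with $t_1$ large. As above, give them a common past up to $t_1-1$. The symbols sent before $t_1-1$ then coincide. The response on $[t_1+\tau,t_1+T+\tau]$ is determined by the further symbols sent up to $t_1+T+\tau$. By (2), these must differ for any two of the solutions. There are at most $(T+\tau+1)/\Delta+1$ such symbols, which gives (3).

*Proof of (b).* Write $b=b(R',G,\delta)$ and assume it is finite. Partition $\mathbb R^n$ into cubes of diameter $\delta/2$. A ball of radius $G\delta$ meets at most $A=A(G,n)$ cubes. Choose a block time $\theta=m\Delta$, with $m$ an integer so large that
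$$Z=2Ae^{R'\theta}\quad\text{satisfies}\quad\log_MZ+2\le m .$$
Take pulse times $t_j=t_\delta+j\theta$, where all solutions are within $\delta/2$ of $\Lambda_\delta$ after $t_\delta$. Let $c_j$ be the cube containing $y(t_j)$.

*The code.* Consider words $w=c_0\dots c_j$ that some δ-solution produces. Let $n_i(w)$ count the possible continuations of $w$ by $i$ letters. The cube $c_j$ lies in a ball $B(q,\delta)$ with $q\in\Lambda_\delta$. Every solution from this ball stays within $G\delta$ of a member of a maximal separated family. Hence
$$n_i(w)\le A^iN(\delta,G\delta,i\theta)\le e^b(Z/2)^i .$$
The weights $V(w)=\sum_{i\ge0}n_i(w)Z^{-i}$ therefore satisfy
$$1\le V(w)\le2e^b,\qquad\sum_{c'}V(wc')=Z\,[V(w)-1],$$
where $c'$ runs over the possible next letters. By Kraft's inequality, these letters have a prefix code with lengths
$$l(c'|w)=\left\lceil\log_M\frac{ZV(w)}{V(wc')}\right\rceil .$$
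The weights telescope. Any $i$ consecutive letters after $c_0$ thus use at most
$$i(m-1)+\log_M(2e^b) \tag{4}$$
symbols. The first cube $c_0$ is given a code of fixed length. Weights of this kind are used in constrained coding [11], and the next step is a standard backlog estimate [12].

*The queue.* The codeword of $c_j$, of length $l_j$, joins a first-in first-out queue at time $t_j$. If the queue empties, dummy symbols are sent until the next block. The receiver can parse the stream, since each codeword starts at $t_j$ or at the end of its predecessor, whichever is later.

The queue length just after $t_j$ obeys $Q_j=\max\{Q_{j-1}-m,0\}+l_j$. Iterating and using (4) gives
$$Q_j\le\max\{Q_0-j,\,m\}+\log_M(2e^b).$$
So, after a transient that is uniform over all solutions, $c_j$ is decoded by time $t_j+\theta+\tau_0+(b+\ln2)/R$.

*The goal dynamics.* Put $c_1^*=c+\theta+\tau_0+(\ln2)/R$. At time $t$, take the last $j$ with $t_j\le t-\tau-c_1^*$. Its cube has been decoded, because $\tau\ge b/R-c$. Choose $z_j\in c_j\cap U$ and set
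$$g(t)=\varphi_{t-\tau-t_j}(z_j).$$
The flow time is less than $c_1^*+\theta$, so Gronwall's inequality gives $|g(t)-y(t-\tau)|\le C\delta$. During the transient, let $g$ be any fixed point of the set $U$.

*The coupling.* For any Hurwitz matrix $H$, define
$$D=\alpha F(g)-f(x)+H(x-\alpha g). \tag{5}$$
This is an OPCL coupling in which the nonlinearity is cancelled exactly, as in Ref. [13]. With $y_\tau=y(t-\tau)$, the error $e=x-\alpha y_\tau$ obeys
$$\dot e=He+\alpha\,[F(g)-F(y_\tau)-d(t-\tau)+H(y_\tau-g)].$$
No linearization has been made. After the transient the bracket is $O(\delta)$, so (2) holds with tolerance $G'\delta$ for every $x(0)$. ∎

The two parts of the theorem match. Define
$$\bar b(R)=\lim_{G\to\infty}\limsup_{\delta\to0}b(R,G,\delta)/L_\delta .$$
They give $\bar b(R)\le R\kappa(R)\le\bar b(R')$ for every $R'<R$. The function $\bar b$ is convex and nonincreasing, because each $b$ is. Consequently,
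$$\kappa(R)=\bar b(R)/R \tag{6}$$
for every smooth driver, except possibly at the single capacity where $\bar b$ becomes finite.

## IIIA. Least Lag: Arbitrary Oscillators

Let $s_1\ge s_2\ge\dots$ denote singular values, and put
$$\chi=\lim_{t\to\infty}\frac1t\ln\max_\Lambda s_1(D\varphi_t),\qquad h_{\rm res}=\lim_{t\to\infty}\frac1t\ln\max_\Lambda\prod_i\max\{1,s_i(D\varphi_t)\}.$$
Both limits are infima, by submultiplicativity. They equal the maxima, over ergodic measures on Λ, of the top Lyapunov exponent and of the sum of the positive exponents, respectively [8,10]. We assume $\chi>0$, and write $h$ for the topological entropy of Λ.

Below, $\eta>0$ is arbitrarily small, and constants $C$ do not depend on δ, ε or $T$. Since Λ attracts $U$ uniformly,
$$\|D\varphi_t\|\le Ce^{(\chi+\eta)t}\quad\text{on }U. \tag{7}$$
Differentiating $\varphi_{s-u}(y(t+u))$ in $u$ then shows that δ-solutions satisfy
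$$|y(t+s)-\varphi_s(y(t))|\le C\delta e^{(\chi+\eta)s}. \tag{8}$$

The notation $X\lesssim Y$ has the following meaning. For all $\eta>0$ and $0<\gamma<1$ there is $G_0$ such that $X\le Y+\eta L_\delta$ whenever δ is small and $G_0\delta\le\varepsilon\le\delta^\gamma$. We write $X\simeq Y$ if this holds in both directions.

**Theorem 2.**

(a) *If $R<h$, no lag is attainable once ε is small.*

(b) *For every $R$,*
$$\tau_*\gtrsim\frac{L_\varepsilon}{\min\{R,\chi\}}-\frac{L_\delta}{\chi}. \tag{9}$$

(c) *If $R>h_{\rm res}$, every fixed lag is attainable with tolerance $O(\delta)$. If $R<h_{\rm res}$, then $\kappa(R)\ge(h_{\rm res}-R)/(2\chi R)>0$.*

(d) *If $\kappa(R)$ is finite, then $\tau_*\lesssim\kappa(R)L_\varepsilon-(L_\delta-L_\varepsilon)/\chi$. In particular, (9) holds with $\simeq$ when $R>h_{\rm res}$.*

*Proof.* We apply Theorem 1(a) at level $C_0\delta$. This changes $L_\delta$ only by a constant.

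(a) For small ε, the number of $2\varepsilon$-separated orbits in Λ has an exponential growth rate above $R$. Finitely many δ-balls centred in Λ cover Λ. So the same is true of $N$, which contradicts (3) for every τ.

(b) Let $p\in\Lambda$ and $|v|\le\delta$. By (7), the difference $w=\varphi_t(p+v)-\varphi_t(p)$ is at most $C\delta e^{(\chi+\eta)t}$. It obeys $\dot w=DF(\varphi_tp)w+O(|w|^2)$. Variation of constants gives
$$|w(T)-D\varphi_T(p)v|\le C\delta^2e^{2(\chi+\eta)T}. \tag{10}$$

For $T\le T_*=L_\delta/(\chi+3\eta)$, choose $p$ and $v$ with $|D\varphi_T(p)v|\ge\delta e^{\chi T}$. For small δ, the right side of (10) is less than half of $\delta e^{\chi T}$. The segment from $p$ to $p+v$ is thus mapped to a curve whose ends are at least $\frac12\delta e^{\chi T}$ apart. Taking points of the curve at distances $0,3\varepsilon,6\varepsilon,\dots$ from one end gives
$$N(\delta,2\varepsilon,T)\ge1+\lfloor\delta e^{\chi T}/(6\varepsilon)\rfloor .$$

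Use (3) first at $T=\chi^{-1}\ln(6\varepsilon/\delta)$, which is below $T_*$ if η is small compared with γ. Then use it at $T=T_*$. The results are
$$\tau\ge\frac{L_\varepsilon-L_\delta}{\chi}-C,\qquad\tau\ge\frac{L_\varepsilon-L_\delta+\chi T_*}{R}-T_*-C .$$
As η is arbitrary, these give (9).

(c) We use the covering argument of Ref. [8]. For a linear map $\mathcal A$ and the ball $B_r$ of radius $r$, any translate of $\mathcal AB_r+B_r$ meets at most $C_n\prod_i\max\{1,s_i(\mathcal A)\}$ grid cubes of diameter $r$. Choose θ so that this number is at most $e^{(h_{\rm res}+\eta)\theta}$ for $\mathcal A=D\varphi_\theta$ near Λ.

Let $r$ be a large multiple of δ. Two solutions in the same cube differ, a time θ later, by a vector in $D\varphi_\theta B_r+B_r$, since the remainder is $O(r^2+\delta)$. Solutions that visit the same cubes at all multiples of θ stay $O(\delta)$ apart. Hence, for large $G$ and small δ,
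$$\ln N(\delta,G\delta,T)\le(h_{\rm res}+\eta)T+C. \tag{11}$$
If $R>R'>h_{\rm res}+\eta$, the backlog $b(R',G,\delta)$ is bounded. Theorem 1(b), with $c$ large, proves the first claim.

For the second claim, take $T=L_\delta/(2\chi+3\eta)$. The right side of (10) is then below δ. For a suitable $p$, the ellipsoid $D\varphi_T(p)B_\delta$ contains at least $e^{h_{\rm res}T}/C$ points that are $(G+3)\delta$ apart. Thus $b\ge(h_{\rm res}-R)T-C$, and the claim follows from $R\kappa\ge\bar b$.

(d) Choose $G_1$ so that the lag $(\kappa+\eta)L_{\delta'}$ is attainable with tolerance $G_1\delta'$ at every small level $\delta'$. Put $\delta'=\varepsilon/(G_1+1)$, and define $s\ge0$ by $C\delta e^{(\chi+\eta)s}=\delta'$.

The transmitter can compute the forecast $\hat y(t)=\varphi_s(y(t))$. It is a $\delta'$-solution by (7), and it lies within $\delta'$ of $y(t+s)$ by (8). Synchronizing the response to $\hat y$ therefore attains the lag $(\kappa+\eta)L_{\delta'}-s$ with tolerance ε. ∎

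## IIIB. Least Lag: Attractors with a Dominated Splitting

We now show that a finite lag can suffice below $h_{\rm res}$. Suppose that Λ has a continuous invariant splitting $E^s\oplus E^c$ with
$$\|D\varphi_t|E^s_p\|\le Ce^{-\lambda t}\min\{1,s_{\min}(D\varphi_t|E^c_p)\},\qquad\lambda>0 .$$
Let $k=\dim E^c$ and
$$P=\sup_{\mu\ \rm ergodic}\Big[h_\mu+\sum_{\lambda_i(\mu)<0\ \text{in }E^c}|\lambda_i(\mu)|\Big],$$
where $h_\mu$ is the Kolmogorov–Sinai entropy and $\lambda_i(\mu)$ are the Lyapunov exponents.

**Theorem 3.** *If $P<R\le h_{\rm res}$, then*
$$\kappa(R)\le\frac{k\,(h_{\rm res}-R)}{R\,(h_{\rm res}-P)} .$$

*Proof.* We count the solutions backward in time, where $E^c$ expands only through its negative exponents. The aim is to show that, for large $G$ and small δ,
$$\ln N(\delta,G\delta,T)\le kL_\delta+(P+3\eta)T+C. \tag{12}$$

*Weights.* The function
$$J_t(p)=\prod_i\max\{1,1/s_i(D\varphi_t|E^c_p)\}$$
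is continuous and submultiplicative. Put $\psi=\theta_0^{-1}\ln J_{\theta_0}$.

For $C^\infty$ systems, $h_\mu$ is upper semicontinuous in μ [14]. The functions $h_\mu+\int\psi\,d\mu$ are thus upper semicontinuous on the compact set of invariant measures. Along $\theta_0=1,2,4,\dots$, they decrease to a limit that is at most $P$. By compactness, we can fix $\theta_0$ so that their supremum is at most $P+\eta$. By the variational principle, this supremum is the topological pressure of ψ [15].

Cut $[0,\theta]$ into pieces of length $\theta_0$, and average over the position of the cuts. Since $\psi\ge0$, this gives
$$\ln J_\theta(p)\le\int_0^\theta\psi(\varphi_tp)\,dt+C_1, \tag{13}$$
with $C_1$ independent of θ.

*Tubes.* Choose, in this order, θ large, ρ small, a large multiple Θ of θ, and δ small. Let $S\subset\Lambda$ be a maximal set whose orbits are $\rho/2$-separated on $[0,\Theta]$. The pressure bound gives
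$$\sum_{p\in S}\exp\int_0^\Theta\psi(\varphi_tp)\,dt\le e^{(P+2\eta)\Theta}. \tag{14}$$

The solutions counted by $N$ lie in $\Lambda_{C_0\delta}$, which is close to Λ. On each successive interval of length Θ, they therefore stay within $3\rho/4$ of the orbit of some point of $S$. We call a sequence of points of $S$ a *tube*. A solution lies in the tube if it follows these orbits within ρ.

Round $T=I\theta$ up to a multiple of Θ. A tube supplies reference points $p_j\in\Lambda$ at the times $j\theta$, with $|\varphi_\theta p_j-p_{j+1}|\le2\rho$. The difference $v_j$ of two solutions in the same tube obeys
$$v_{j+1}=D\varphi_\theta(p_j)v_j+O(\rho|v_j|+\delta).$$

Let $E\oplus E'$ be any continuous invariant splitting, and decompose $v_j$ at $p_j$. Identify the fibres at $\varphi_\theta p_j$ and $p_{j+1}$ by isometries close to the identity. Each component then follows its linear equation, with an error of at most
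$$\omega(|v_j^E|+|v_j^{E'}|)+C_2\delta .$$
Here $\omega\to0$ as $\rho\to0$.

*A cone estimate.* Put $a_j=\|D\varphi_\theta|E_{p_j}\|$ and $m_j=s_{\min}(D\varphi_\theta|E'_{p_j})$. Suppose that $a_j\le\frac14\min\{a,m_j\}$ for some constant $a\ge1$. With $u_j=\max\{0,|v_j^E|-|v_j^{E'}|\}$, we have
$$|v_{j+1}^E|-|v_{j+1}^{E'}|\le(a_j+4\omega-m_j)|v_j^{E'}|+(a_j+2\omega)u_j+2C_2\delta .$$
For small ω, the first coefficient is negative and the second is at most $a/2$. Since $u_0=O(\delta)$, induction gives
$$|v_j^E|\le|v_j^{E'}|+Ka^j\delta, \tag{15}$$
with $K$ independent of $j$ and δ.

*Counting.* For large θ, (15) applies to $E^s\oplus E^c$ with $a=1$. Writing $\mathcal A_j=D\varphi_\theta|E^c_{p_j}$, we obtain
$$|v^c_{j+1}-\mathcal A_jv^c_j|\le2\omega|v^c_j|+C\delta .$$
The norms of $\mathcal A_j^{-1}$ are bounded in terms of θ. If ω is small and $r$ is a large multiple of δ, it follows that
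$$|v^c_{j+1}|\le r\quad\Longrightarrow\quad v^c_j\in\mathcal A_j^{-1}B_r+B_r .$$

Divide each $E^c_{p_j}$ into cubes of diameter $r$. Label a solution at step $j$ by the cube containing the $E^c$ component of $y(j\theta)-p_j$. Within a tube there are at most $C\delta^{-k}$ final labels. Each label at step $j+1$ has at most $C_nJ_\theta(p_j)$ predecessors.

By (15), solutions with the same tube and labels stay within $G\delta$ for a large constant $G$. Using (13) and (14),
$$N\le C\delta^{-k}\sum_{\rm tubes}\prod_{j<I}C_nJ_\theta(p_j)\le C\delta^{-k}(C_ne^{C_1})^{T/\theta}e^{(P+2\eta)T}. \tag{16}$$
This proves (12) when θ is large.

Finally, let $P<R'<R$. As $\eta\to0$, the bounds (11) and (12) cross at $T=kL_\delta/(h_{\rm res}-P)$. Their minimum, less $R'T$, is largest there. Hence $\bar b(R')\le k(h_{\rm res}-R')/(h_{\rm res}-P)$. Use $R\kappa(R)\le\bar b(R')$ and let $R'\to R$. ∎

## IIIC. Least Lag: Hyperbolic Attractors

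Suppose that Λ has no equilibria and is uniformly hyperbolic. Its splitting is $E^s\oplus E^0\oplus E^u$, where $E^0$ is the flow direction. Let $k_u=\dim E^u$.

**Theorem 4.** *For every $R>h$,*
$$\kappa(R)\le\max\{k_u/R-1/\chi,\,0\}.$$
*If $k_u=1$, equality holds, and*
$$\boxed{\ \tau_*(\varepsilon,\delta)\simeq\frac{\ln(1/\varepsilon)}{\min\{R,\chi\}}-\frac{\ln(1/\delta)}{\chi}\ } \tag{17}$$

*Proof.* Repeat the preceding count with $E^c=E^0\oplus E^u$. Now $J_\theta$ is bounded independently of θ, and we can take $|S|\le e^{(h+\eta)\Theta}$. Two factors in (16) improve.

First, there are fewer final labels. Apply (15) with $E=E^s\oplus E^0$, $E'=E^u$ and $a=4\sup_{t\ge0}\|D\varphi_t|E\|$. This $a$ does not depend on θ. The final $E^u$ components in a tube are covered by $C\delta^{-k_u}$ cubes of diameter δ. Solutions that share such a cube end within $Ca^I\delta$ of each other. So there are at most $C\delta^{-k_u}a^{nI}$ final labels.

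Second, there are fewer tubes. By (7) and (8), all solutions from $B(q,\delta)$ stay within $\rho/4$ of $\varphi_t(q)$ until $T_1=L_\delta/(\chi+2\eta)$. They can be assigned the same tube up to that time.

For large θ, the remaining constant factors per step contribute at most $e^{\eta T}$. Thus
$$\ln N\le k_uL_\delta+(h+\eta)\max\{T-T_1,0\}+\eta T+C. \tag{18}$$

Take $h+2\eta<R'<R$. For $T\ge T_1$, (18) gives
$$\ln N-R'T\le k_uL_\delta-(R'-\eta)T_1+C .$$
For $T\le T_1$, (11) and $h_{\rm res}\le k_u\chi$ give
$$\ln N-R'T\le\max\{k_u\chi+\eta-R',0\}\,T_1+C .$$
Letting $\eta\to0$ yields $\bar b(R')\le\max\{k_u-R'/\chi,0\}$. The bound on κ follows as $R'\to R$. When $k_u=1$, Theorem 2(d) gives the upper bound in (17), and Theorem 2(b) gives the lower bound. ∎

For $R<\chi$, the two terms of (17) have a simple meaning. The first is the time needed to transmit one burst of information. The second is the time for which the driver can be forecast. Their difference is negative when the response can anticipate the driver.

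## IV. LAG SYNCHRONIZATION: EXAMPLES

We first take the classical Lorenz system, on which the four-dimensional example of Ref. [2] is built:
$$\dot y_1=10(y_2-y_1),\quad\dot y_2=28y_1-y_2-y_1y_3,\quad\dot y_3=y_1y_2-\tfrac83y_3 .$$
Two published facts are needed.

- Its attractor is singular hyperbolic [16]. It has the splitting of Section IIIB with $k=2$, areas in $E^c$ expand, and the origin is its only equilibrium.
- The Lyapunov dimension of the global attractor equals that of the origin [17]. Hence every ergodic measure satisfies $\lambda_1+\lambda_2+s\lambda_3\le0$, where $s\in(0,1)$ is the value that gives equality at the origin.

At the origin, the exponents in $E^c$ are $\chi_0=(\sqrt{1201}-11)/2\approx11.83$ and $-8/3$. For every measure, the three exponents sum to $-41/3$. The second fact thus gives $\lambda_1+\lambda_2\le\chi_0-8/3$.

Any other ergodic measure has a zero exponent along the flow. By area expansion, its exponents in $E^c$ are 0 and $\lambda_1>0$. Ruelle's inequality then gives $h_\mu\le\lambda_1\le\chi_0-8/3$. Therefore
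$$\chi=h_{\rm res}=\chi_0,\qquad P=\max\{h,8/3\}\le\chi_0-8/3<9.17 .$$
The value of $h_{\rm res}$ is already known [8,9]. For $P<R<\chi$, Theorems 2 and 3 now give
$$\frac1R-\frac1\chi\le\kappa(R)\le\frac{2\chi}{\chi-P}\Big(\frac1R-\frac1\chi\Big). \tag{19}$$
The two sides differ by a factor of less than 9.

Suppose that the attenuated signal barely exceeds the noise, so that $M=2$. An error proportional to δ at a fixed lag requires $\Delta\le(\ln2)/\chi_0\approx0.0586$. At $\Delta=0.07$, no fixed lag works. A lag proportional to $\ln(1/\delta)$ does work, and the best coefficient lies between 0.016 and 0.146.

For an exact example, take the Smale–Williams map of a solid torus,
$$(\vartheta,z)\mapsto(2\vartheta+0.9\sin\vartheta,\ z/10+e^{i\vartheta}/2),\qquad|z|\le1 .$$
Suspend it with period 1, and embed the flow in $\mathbb R^n$ with contracting normal directions. Attractors of this type occur in coupled van der Pol oscillators [18].

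Here $k_u=1$ and $h=\ln2$. The fastest expansion occurs at $\vartheta=0$, so $\chi=\ln2.9$. On a binary line, a fixed lag requires $\Delta\le\ln2/\ln2.9\approx0.651$. Theorem 4 permits every $\Delta<1$, and Theorem 2(a) excludes $\Delta>1$. In the intermediate range,
$$\kappa=\frac{\Delta}{\ln2}-\frac1{\ln2.9}.$$
At $\Delta=0.9$, reducing both mismatch and error tenfold costs asymptotically 0.83 time units of additional lag.

## V. CONCLUSION

We constructed a coupling for global lag synchronization with arbitrary scaling over one noisy, attenuating line. Its error is proportional to an unknown mismatch and is independent of the line noise. Its lag is asymptotically optimal for any smooth driver, in the sense of (6).

Above the restoration entropy, any fixed lag can be prescribed. Below it, the lag must grow at least logarithmically with the precision. On hyperbolic attractors, a logarithmic lag lowers the required capacity all the way to the topological entropy, and (17) gives the exact law for one unstable direction. On the Lorenz attractor, it lowers the requirement from 11.83 to at most $\max\{h,8/3\}$ nats per unit time.

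The transmitter must observe the driver state and know a bound on the mismatch. We have not optimized the memory of the code or the constant $G'$, and we report no simulations or experiments. For the Hindmarsh–Rose, Rössler and Sprott drivers of Ref. [2], Theorems 1 and 2 apply in any trapping region, but we claim no dominated splitting. The exact value of κ remains open for the Lorenz attractor and for several unstable directions.

___________________________________

1. M. G. Rosenblum, A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. **78**, 4193 (1997).
2. S. K. Bhowmick, P. Pal, P. K. Roy and S. K. Dana, "Lag synchronization and scaling of chaotic attractor in coupled system," Chaos **22**, 023151 (2012).
3. E. A. Jackson and I. Grosu, Physica D **85**, 1 (1995); I. Grosu, E. Padmanaban, P. K. Roy and S. K. Dana, Phys. Rev. Lett. **100**, 234102 (2008).
4. T. Stojanovski, L. Kocarev and R. Harris, IEEE Trans. Circuits Syst. I **44**, 1014 (1997).
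5. A. S. Dmitriev, G. A. Kassian, A. D. Khilinsky and M. Hasler, arXiv:nlin/0205029.
6. A. L. Fradkov, B. Andrievsky and R. J. Evans, Phys. Rev. E **73**, 066209 (2006).
7. A. V. Savkin, Automatica **42**, 51 (2006).
8. A. Matveev and A. Pogromsky, Automatica **70**, 217 (2016); **103**, 189 (2019).
9. C. Kawan, A. Matveev and A. Pogromsky, arXiv:2005.02112.
10. C. Kawan, "On the relation between topological entropy and restoration entropy," arXiv:1811.11607.
11. R. L. Adler, D. Coppersmith and M. Hassner, IEEE Trans. Inf. Theory **29**, 5 (1983).
12. R. L. Cruz, IEEE Trans. Inf. Theory **37**, 114 (1991).
13. Y.-C. Tian, M. O. Tadé and J. Tang, Chaos Solitons Fractals **11**, 1029 (2000).
14. S. E. Newhouse, Ann. Math. **129**, 215 (1989).
15. R. Bowen and D. Ruelle, Invent. Math. **29**, 181 (1975); P. Walters, *An Introduction to Ergodic Theory* (Springer, 1982).
16. W. Tucker, Found. Comput. Math. **2**, 53 (2002); C. A. Morales, M. J. Pacifico and E. R. Pujals, Ann. Math. **160**, 375 (2004).
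17. G. A. Leonov, N. V. Kuznetsov, N. A. Korzhemanova and D. V. Kusakin, Commun. Nonlinear Sci. Numer. Simul. **41**, 84 (2016).
18. S. P. Kuznetsov, Phys. Rev. Lett. **95**, 144101 (2005); D. Wilczak, SIAM J. Appl. Dyn. Syst. **9**, 1263 (2010).
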